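\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathbb X}
\newcommand{\M}{\mathbb M}
\newcommand{\A}{\mathbb A}
\newcommand{\W}{\mathbb W}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\epsilon}
\newcommand{\D}{\Delta_\epsilon}
\newcommand{\one}{\mathbf 1}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}

\title{The chain rule for infinite dimensional weak Dirichlet processes via elementary integrands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fabbri and Russo proved a Fukushima type decomposition for $F(t,\X(t))$, where $F$ is a suitable $C^{0,1}$ function and $\X$ is a Hilbert space valued $\nu$-weak Dirichlet process with finite $\chi$-quadratic variation. We give a short proof that uses only textbook It\^o calculus. The required limit is immediate when the gradient of $F$ is replaced by an elementary predictable process, and a pathwise bound lets us pass to uniform limits. No tensor or vector valued covariation is needed. The proof also shows that the assumption on the $\chi$-quadratic variation can be removed.
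\end{abstract}

\medskip
{\bf 2020 AMS Math Classification:} 60H05, 60H15, 60G44.

\section{Introduction}

In the calculus via regularization of Russo and Vallois \cite{RV}, brackets are obtained by averaging products of increments. Fix $T>0$ and extend every path $Z$ on $[0,T]$ by its terminal value. Write $\D Z(r):=Z(r+\e)-Z(r)$ and, for real continuous processes $Y$ and $N$,
\[
[Y,N]^\e(t):=\frac1\e\int_0^t \D Y(r)\,\D N(r)\ud r .
\]
A continuous process which, at each $t$, is the limit in probability of $[Y,N]^\e(t)$ as $\e\to0$ is called the \emph{covariation} $[Y,N]$. The following notion comes from \cite{ER,GR}.

\begin{Definition}
A real continuous adapted process $Y$ is a weak Dirichlet process with local martingale part $R$ if $R$ is a continuous local martingale, $R(0)=Y(0)$, and $[Y-R,N]=0$ for every real continuous local martingale $N$.
\end{Definition}

Gozzi and Russo \cite[Proposition 3.10]{GR} showed that $C^{0,1}$ functions map finite dimensional weak Dirichlet processes with finite quadratic variation to weak Dirichlet processes. There are extensions to jump processes \cite{BR17,BR24} and to path dependent functionals \cite{BLT}. The Hilbert space version is the main result of Fabbri and Russo \cite[Theorem 3.19]{FR}; we follow the numbering of the arXiv version. It covers mild solutions of stochastic evolution equations, and it leads to verification theorems in stochastic control \cite{FRcontrol}.

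In \cite{FR}, the covariation $[F(\cdot,\X),N]$ is first expressed as an integral against a covariation with values in a dual Banach space. This step rests on a convergence theorem of Di Girolami and Russo \cite[Proposition 3.7]{DRFuk}. The integrator is then identified with a global covariation, and next with a classical vector bracket, by means of results from \cite{DR}. Finally the integral is recognized as the bracket of an It\^o integral.

\subsection*{The contributions of the work}

We replace this construction and the three identifications by one approximation. For an integrand $g$, we compare directly
\[
\frac1\e\int_0^\cdot\langle g(r),\D\X(r)\rangle\,\D N(r)\ud r
\qquad\text{and}\qquad
\Big[\int_0^\cdot\langle g,\ud\M\rangle,\,N\Big],
\]
where $\M$ is the local martingale part of $\X$. If $g$ is elementary and predictable, only finitely many real processes $\langle h,\X\rangle$ occur, and the first expression converges to the second by hypothesis. Both expressions are Lipschitz in $g$ for the uniform norm, with constants bounded in probability. The triangle inequality then gives the existence of the limit, its value and the control of the Taylor remainder at the same time.

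In this way Lemmas 3.4, 3.7 and 3.9, Propositions 3.10, 3.11 and 3.18 and the appendix of \cite{FR} become unnecessary, together with the results of \cite{DRFuk,DR} behind them. The resulting Theorem \ref{th:main} is also stronger than the original. It assumes no $\chi$-quadratic variation, and its covariations converge uniformly in time.

Several ingredients are borrowed. The separation of the time and space increments of $F$ is that of \cite{GR,FR}. Lemma \ref{lm:real} is a variant of classical facts from \cite{RV}, and integration by parts is used for the time increment in \cite{BLT}; we include the proof for completeness. The idea that tightness can replace the existence of a quadratic variation is due, for real processes, to Bandini and Russo \cite{BR24}. Approximation by elementary integrands is the usual device of It\^o's theory.

\medskip
Section \ref{sec:int} contains two lemmas on local martingales. The theorem is stated and proved in Section \ref{sec:main}. Section \ref{sec:conv} verifies its hypothesis for convolution type processes.

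\section{Stochastic integrals}\label{sec:int}

\subsection{Probability and stochastic processes}

We work on a complete probability space $(\Omega,\mathscr F,\PP)$ with a filtration $(\mathscr F_t)$ satisfying the usual conditions. The space $H$ is a real separable Hilbert space with norm $|\cdot|$, and $\langle h,x\rangle$ is the pairing of $h\in H^*$ with $x\in H$. For a path $Z$ in a normed space, $\|Z\|_\infty$ is the supremum of its norm over $(0,T]$ and $\delta_Z$ is its modulus of continuity. Uniform convergence in probability is abbreviated to ucp.

A family of random variables $V_\e\ge0$ is called \emph{bounded in probability} if
\[
\lim_{K\to\infty}\limsup_{\e\to0}\PP(V_\e>K)=0 .
\]
Sums of such families are bounded in probability. The product of such a family with one that tends to zero in probability tends to zero in probability. We will also use the identity
\begin{equation}\label{eq:tel}
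\frac1\e\int_0^t\D f(r)\ud r=\frac1\e\int_t^{t+\e}f(r)\ud r-\frac1\e\int_0^\e f(r)\ud r .
\end{equation}

\subsection{The local martingale case}

Let $[P,N]^{cl}$ denote the classical bracket of two real continuous local martingales, and put $[P]^{cl}:=[P,P]^{cl}$. We take the following standard facts for granted; see \cite[Chapter IV]{RY} and \cite{Met}.

\begin{itemize}
\item[(F1)] Real continuous semimartingales satisfy the integration by parts formula. Brackets satisfy $|[P,N]^{cl}|^2\le[P]^{cl}[N]^{cl}$. Continuous local martingales $P_\e$ with $P_\e(0)=0$ and $[P_\e]^{cl}(T)\to0$ in probability tend to zero ucp.
\item[(F2)] Let $\M$ be an $H$-valued continuous local martingale, and let $[\M]^{cl}$ be the increasing process in the Doob--Meyer decomposition of $|\M-\M(0)|^2$. If $g$ is a predictable $H^*$-valued process with bounded paths, the It\^o integral $g\cdot\M:=\int_0^\cdot\langle g,\ud\M\rangle$ is a real continuous local martingale. It is linear in $g$, and $[g\cdot\M]^{cl}\le\int_0^\cdot|g|_{H^*}^2\ud[\M]^{cl}$.
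\end{itemize}

\begin{Lemma}\label{lm:real}
Let $N$ and $P$ be real continuous local martingales.
\begin{itemize}
\item[(i)] If $U_\e$ and $U$ are real continuous adapted processes and $\|U_\e-U\|_\infty\to0$ a.s., then $\frac1\e\int_0^\cdot U_\e\,\D N\ud r\to\int_0^\cdot U\ud N$ ucp.
\item[(ii)] $[P,N]^\e\to[P,N]^{cl}$ ucp.
\end{itemize}
\end{Lemma}

\begin{proof}
(i) The process $\bar U_\e(s):=\frac1\e\int_{(s-\e)^+}^sU_\e(r)\ud r$ is adapted and has Lipschitz paths. Integration by parts gives
\[
\int_0^t\bar U_\e\ud N=\bar U_\e(t)N(t)-\int_0^tN\ud\bar U_\e
=\frac1\e\int_0^tU_\e(r)\big(N((r+\e)\wedge t)-N(r)\big)\ud r .
\]
The last expression differs from $\frac1\e\int_0^tU_\e\,\D N\ud r$ by at most $\|U_\e\|_\infty\delta_N(\e)$, which tends to zero. Almost surely $\bar U_\e\to U$ pointwise and boundedly on $(0,T]$. Hence $\int_0^T(\bar U_\e-U)^2\ud[N]^{cl}\to0$, and (F1) applies.

(ii) We have $\D P\,\D N=\D(PN)-P\,\D N-N\,\D P$. By \eqref{eq:tel} and (i), $[P,N]^\e$ converges ucp to $PN-P(0)N(0)-\int_0^\cdot P\ud N-\int_0^\cdot N\ud P=[P,N]^{cl}$.
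\end{proof}

The next lemma serves only to remove the hypothesis on the $\chi$-quadratic variation; see Remark \ref{rm:alt}.

\begin{Lemma}\label{lm:Q}
If $\M$ is a continuous local martingale with values in $H$ or in $\R$, then $Q_\e(\M):=\frac1\e\int_0^T|\D\M|^2\ud r$ is bounded in probability.
\end{Lemma}

\begin{proof}
Let $\M_k$ be $\M-\M(0)$ stopped when its norm first reaches $k$, and let $m(r):=\E|\M_k(r)|^2\le k^2$. Martingale increments are orthogonal, so $\E|\D\M_k|^2=\D m$, and \eqref{eq:tel} gives $\E Q_\e(\M_k)\le k^2$. Therefore, for every $\e$,
\[
\PP\big(Q_\e(\M)>k^3\big)\le\PP\big(\|\M-\M(0)\|_\infty\ge k\big)+1/k .\qedhere
\]
\end{proof}

\section{$\nu$-weak Dirichlet processes}\label{sec:main}

\subsection{$\nu$-martingale-orthogonal processes}

Let $(\nu_0,|\cdot|_{\nu_0})$ be a Banach space continuously embedded in $H^*$, say $|h|_{H^*}\le c|h|_{\nu_0}$. It need not be separable or dense. Define a continuous seminorm on $H$ by
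\[
|x|_*:=\sup\{|\langle h,x\rangle|:\ |h|_{\nu_0}\le1\}\le c|x| .
\]
As in \cite{FR}, the space $\nu:=\nu_0\hat\otimes_\pi\R$ is identified with $\nu_0$.

\begin{Definition}\label{def:nu}
A continuous adapted $H$-valued process $\A$ is $\nu$-martingale-orthogonal if the following hold for every real continuous local martingale $N$.
\begin{itemize}
\item[\bf H1] Every sequence $\e_n\searrow0$ has a subsequence along which
\[
Z_\e:=\frac1\e\int_0^T|\D\A|_*\,|\D N|\ud r
\]
has an a.s.\ finite supremum.
\item[\bf H2] $[\langle h,\A\rangle,N]^\e\to0$ ucp for every $h\in\nu_0$.
\end{itemize}
A $\nu$-weak Dirichlet process is a sum $\X=\M+\A$, where $\M$ is an $H$-valued continuous local martingale and $\A$ is $\nu$-martingale-orthogonal with $\A(0)=0$.
\end{Definition}

These are Definitions 3.1, 3.13 and 3.14 of \cite{FR}, written out for this $\nu$. Indeed, for $x\in H$ and $y\in\R$, the tensor $x\otimes y$ acts on $\nu$ by $h\mapsto\langle h,x\rangle y$, so its norm in $\nu^*$ is $|x|_*|y|$. The remaining condition H2(ii) of \cite{FR} is automatic when the limit is zero.

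\begin{Lemma}\label{lm:V}
If $\X=\M+\A$ is a $\nu$-weak Dirichlet process and $N$ is a real continuous local martingale, then
\[
V_\e:=\frac1\e\int_0^T|\D\X|_*\,|\D N|\ud r
\]
is bounded in probability.
\end{Lemma}

\begin{proof}
If $Z_\e$ were not bounded in probability, there would be $\eta>0$ and $\e_n\searrow0$ with $\PP(Z_{\e_n}>n)\ge\eta$ for all $n$. The supremum along any subsequence would then be infinite with probability at least $\eta$, contradicting {\bf H1}. Now use $V_\e\le Z_\e+c\,Q_\e(\M)+c\,Q_\e(N)$ and Lemma \ref{lm:Q}.
\end{proof}

\subsection{The decomposition for $C^{0,1}$ functions}

Theorem 3.19 of \cite{FR} is the following statement under the additional assumption that $\X$ has a finite $\chi$-quadratic variation, where $\chi=\nu_0\hat\otimes_\pi\nu_0$.

\begin{Theorem}\label{th:main}
Let $\X=\M+\A$ be a $\nu$-weak Dirichlet process. Let $F\colon[0,T]\times H\to\R$ be continuous and Fr\'echet differentiable in $x$, with $\partial_xF$ continuous from $[0,T]\times H$ to $\nu_0$. Then $Y(t):=F(t,\X(t))$ is a real weak Dirichlet process with local martingale part
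\[
R(t)=F(0,\X(0))+\int_0^t\langle\partial_xF(r,\X(r)),\ud\M(r)\rangle .
\]
\end{Theorem}

\begin{proof}
Fix a real continuous local martingale $N$. We show that $[Y-R,N]^\e\to0$ ucp. For $\nu_0$-valued processes $g$ with bounded paths, set
\[
L_\e(g):=\frac1\e\int_0^\cdot\langle g,\D\X\rangle\,\D N\ud r,
\qquad
L(g):=[g\cdot\M,N]^{cl},
\]
where $g$ is measurable in the first formula and predictable in the second. Both maps are linear. Put $V:=c\,([\M]^{cl}(T)\,[N]^{cl}(T))^{1/2}$. The definition of $|\cdot|_*$ and facts (F1), (F2) give
\begin{equation}\label{eq:lip}
\|L_\e(g)\|_\infty\le V_\e\|g\|_\infty,
\qquad
\|L(g)\|_\infty\le V\|g\|_\infty\qquad\text{a.s.},
\end{equation}
where $\|g\|_\infty$ is computed with the norm of $\nu_0$. Let $G(r):=\partial_xF(r,\X(r))$. By Lemma \ref{lm:real}(ii), $[R,N]^\e\to L(G)$ ucp. We must show that $[Y,N]^\e$ has the same limit.

\medskip
\emph{Step 1: the increments of $Y$.} With $r_\e:=(r+\e)\wedge T$, the fundamental theorem of calculus gives $\D Y=U_\e+\langle G_\e,\D\X\rangle$, where
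\[
U_\e(r):=F(r_\e,\X(r))-F(r,\X(r)),\qquad
G_\e(r):=\int_0^1\partial_xF\big(r_\e,\X(r)+\theta\D\X(r)\big)\ud\theta .
\]
For a fixed path of $\X$, both $U_\e(r)$ and the last integrand are continuous in $(\e,r,\theta)$ on the compact set $[0,1]\times[0,T]\times[0,1]$. Hence $\|U_\e\|_\infty\to0$ and $\|G_\e-G\|_\infty\to0$ a.s. Since $U_\e$ is adapted, Lemma \ref{lm:real}(i) yields
\[
[Y,N]^\e-L_\e(G_\e)=\frac1\e\int_0^\cdot U_\e\,\D N\ud r\longrightarrow0\quad\text{ucp}.
\]
It remains to prove that $L_\e(G_\e)\to L(G)$ ucp.

\medskip
\emph{Step 2: elementary integrands.} Call $S$ \emph{elementary} if it is a finite sum of processes $\one_B\one_{(a,b]}h$ with $0\le a<b\le T$, $B\in\mathscr F_a$ and $h\in\nu_0$. For a single such term,
\[
L_\e(S)(t)=\one_B\,[\langle h,\X\rangle,N]^\e\Big|_{t\wedge a}^{t\wedge b},
\qquad
L(S)(t)=\one_B\,[\langle h,\M\rangle,N]^{cl}\Big|_{t\wedge a}^{t\wedge b}.
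\]
By {\bf H2} and Lemma \ref{lm:real}(ii), it follows that $L_\e(S)\to L(S)$ ucp for every elementary $S$.

\medskip
\emph{Step 3: approximation.} The range of $\partial_xF$ is separable in $\nu_0$, being a continuous image of $[0,T]\times H$. Let $(h_j)$ be dense in it, and let $q_n(h)$ be the first among $h_1,\dots,h_n$ at minimal distance from $h$. On that range, the continuous functions $|q_n(h)-h|_{\nu_0}=\min_{j\le n}|h_j-h|_{\nu_0}$ decrease to zero, uniformly on compact sets by Dini's theorem. As $G$ is continuous and adapted, the processes
\[
S_n:=\sum_{k=0}^{n-1}\one_{(kT/n,\,(k+1)T/n]}\;q_n\big(G(kT/n)\big)
\]
are elementary and $\|S_n-G\|_\infty\to0$ a.s. By \eqref{eq:lip},
\[
\|L_\e(G_\e)-L(G)\|_\infty\le V_\e\|G_\e-G\|_\infty+\|L_\e(S_n)-L(S_n)\|_\infty+(V_\e+V)\|S_n-G\|_\infty .
\]
For fixed $n$, the first two terms on the right tend to zero in probability, by Lemma \ref{lm:V} and Steps 1 and 2. Thus, for all $\eta,K>0$,
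\begin{multline*}
\limsup_{\e\to0}\PP\big(\|L_\e(G_\e)-L(G)\|_\infty>2\eta\big)\\
\le\limsup_{\e\to0}\PP(V_\e+V>K)+\PP\big(\|S_n-G\|_\infty>\eta/K\big).
\end{multline*}
Let $n\to\infty$ and then $K\to\infty$. By Lemma \ref{lm:V} the right-hand side tends to zero.
\end{proof}

\begin{Remark}\label{rm:alt}\rm
The proof uses only {\bf H2} and the boundedness in probability of $V_\e$. Since
\[
V_\e\le\frac1\e\int_0^T|\D\X|_*^2\ud r+[N,N]^\e(T),
\]
one may assume, instead of {\bf H1}, that the first term on the right is bounded in probability. Lemma \ref{lm:Q} is then not needed. A finite $\chi$-quadratic variation in the sense of \cite{FR} provides this bound, because testing against $h\otimes h$ gives $|x|_*^2\le|x\otimes x|_{\chi^*}$. For $H=\nu_0=\R^d$, this variant is the decomposition of \cite{GR}.
\end{Remark}

\begin{Remark}\rm
The removed assumption does not follow from the others. Take $H=\nu_0=\R$ and $T=2$. Let $\M$ be a Brownian motion stopped at time $1$, with its augmented natural filtration. Every continuous local martingale $N$ is then constant on $[1,2]$. Let $\A$ be a deterministic continuous function, zero on $[0,3/2]$, such that $[\A,\A]^\e(2)$ is unbounded as $\e\to0$. For $\e<1/2$ we have $\D\A\,\D N\equiv0$, so $\X=\M+\A$ is a $\nu$-weak Dirichlet process. It has no finite quadratic variation, since $[\X,\X]^\e\ge[\A,\A]^\e$ for those $\e$.
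\end{Remark}

\section{The case of convolution type processes}\label{sec:conv}

Since no $\chi$-quadratic variation has to be computed, the application in \cite[Corollary 4.6 and Remark 4.7]{FR} reduces to one pathwise estimate.

Identify $H$ with $H^*$. Let $A$ generate a $C_0$-semigroup on $H$, and let $\nu_0:=D(A^*)$ carry the graph norm. Let $\W_Q$ be a $Q$-Wiener process in a separable Hilbert space $U$. Consider predictable processes $b$, with values in $H$, and $\sigma$, with values in the Hilbert--Schmidt operators from $Q^{1/2}U$ to $H$, such that $\int_0^T(|b|+\|\sigma\|_{HS}^2)\ud r<\infty$ a.s. For $x\in H$, the associated \emph{convolution type process} is
\[
\X(t)=e^{tA}x+\int_0^te^{(t-r)A}b(r)\ud r+\int_0^te^{(t-r)A}\sigma(r)\ud\W_Q(r).
\]
We suppose that $\X$ has continuous paths, as Definition \ref{def:nu} requires. Put $\M:=x+\int_0^\cdot\sigma\ud\W_Q$ and $\A:=\X-\M$. Mild solutions are weak solutions \cite{Ond}: for each $h\in D(A^*)$, almost surely,
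\begin{equation}\label{eq:weak}
\langle h,\A(t)\rangle=\int_0^t\big(\langle A^*h,\X(r)\rangle+\langle h,b(r)\rangle\big)\ud r,\qquad t\in[0,T].
\end{equation}

\begin{Corollary}
The process $\X$ is a $\nu$-weak Dirichlet process. If $F$ is as in Theorem \ref{th:main} with $\nu_0=D(A^*)$, then $F(\cdot,\X)$ is a weak Dirichlet process with local martingale part
\[
F(0,x)+\int_0^\cdot\langle\partial_xF(r,\X(r)),\sigma(r)\ud\W_Q(r)\rangle .
\]
\end{Corollary}

\begin{proof}
The space $D(A^*)$ is separable, so \eqref{eq:weak} holds for all $h$ outside a single null set. Hence $|\D\A|_*\le\D\Lambda$, where $\Lambda(t):=\int_0^t(|\X|+|b|)\ud r$. For any real continuous local martingale $N$, identity \eqref{eq:tel} gives
\[
Z_\e\le\Lambda(T)\,\delta_N(\e)\longrightarrow0\qquad\text{a.s.}
\]
This proves {\bf H1}. It also proves {\bf H2}, because $\|[\langle h,\A\rangle,N]^\e\|_\infty\le|h|_{\nu_0}Z_\e$. Theorem \ref{th:main} now applies.
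\end{proof}

\end{document}
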